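\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Nilpotence of $1$-quasi-isotopy]{Nilpotence of $1$-quasi-isotopy and colored finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $m$ there is a $k$ such that self $C_k$-equivalent links of $m$ components are $1$-quasi-isotopic; for two components $k=4$ suffices. Consequently string links up to $1$-quasi-isotopy form a finitely generated nilpotent group. This answers, for $1$-quasi-isotopy, the cancellation question of Melikhov and Repov\v s.

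We also settle two conjectures. Colored finite type invariants of a given type on a given link homotopy class form a finitely generated group, so the 1997 conjecture of Kirk and Livingston is false. The $n$th iterated Whitehead link is not $n$-quasi-isotopic to the unlink, as conjectured by Melikhov and Repov\v s.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quasi-isotopy}
Links in $S^3$ and string links in $I^3$ are assumed to be PL, oriented and ordered.

Close PL approximations of a topological link differ by self-crossing changes of a special kind, which were singled out by Melikhov and Repov\v s \cite{MR1}. Let $f$ be the singular link occurring in a crossing change, with double point $x$. The crossing change is an {\it $n$-quasi-isotopy} if there are compact polyhedra $P_0=\{x\},P_1,\dots,P_n$ and arcs $J_0,\dots,J_n$ in the domain of $f$ such that $f^{-1}(P_i)\subset J_i$ for $i\le n$, and $P_i\cup f(J_i)$ is contained and null-homotopic in $P_{i+1}$ for $i<n$. The same name is used for the equivalence relation generated by such crossing changes and ambient isotopy. Topologically isotopic links are $n$-quasi-isotopic for all $n$ \cite{MR1}.

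For $n=0$ we get link homotopy. A self-crossing change is a $1$-quasi-isotopy precisely when the singular component has a {\it lobe} (a subarc closed up at the double point) which is null-homotopic in the complement of the other components. Indeed, the image of a generic null-homotopy can serve as $P_1$.

A nontrivial knot cannot be cancelled by connected sum, while up to link homotopy every link can. The question studied in \cite{MR1} is which of the two behaviors occurs for $n$-quasi-isotopy. It is shown there that cancellation holds for those quotients of the link group that are functorially invariant under $n$-quasi-isotopy, since they are nilpotent. But it is also shown that these quotients miss some invariants of $1$-quasi-isotopy, so the geometric question was left unanswered even for $n=1$. Our main result answers it in this case.

\begin{mainthm}\label{A}
For each $m$ there exists a $k=k(m)$ such that self $C_k$-equivalent links or string links of $m$ components are $1$-quasi-isotopic. One can take $k(2)=4$.
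\end{mainthm}

The $C_k$-moves and self $C_k$-moves are recalled in \S\ref{claspers}.

\begin{corollary}\label{group}
(a) $C_{mk}$-equivalence implies $1$-quasi-isotopy, where $k=k(m)$.

(b) String links of $m$ components up to $1$-quasi-isotopy form a finitely generated nilpotent group.

(c) Every link has a componentwise connected sum with another link which is $1$-quasi-isotopic to the unlink.
\end{corollary}

In particular, only finitely many additive $\Z$-valued invariants of $1$-quasi-isotopy of $m$-component string links can be linearly independent. Compare the search in \cite[Problem 1.5]{MR1} and \cite[\S1.2]{M2} for invariants that detect accumulation of complexity.

\subsection{Colored finite type invariants}
A link invariant with values in an abelian group extends to singular links by the Vassiliev skein relation. It is of {\it colored type $n$} if the extension vanishes on every singular link with $n+1$ double points, all of which are self-intersections of components. These invariants were introduced by Kirk and Livingston \cite{KL}. They include the coefficients of the reduced multi-variable Conway polynomial, and with them Cochran's derived invariants and their analogues for linking number $1$ \cite{M1}. Their relevance to topological isotopy comes from the following result.

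\begin{theorem}[Melikhov {\cite[Theorem B]{M2}}]\label{melikhov}
If a colored type $n$ invariant is not changed by insertion of local knots, then it is invariant under $n$-quasi-isotopy.
\end{theorem}

For two-component links of a fixed linking number, colored type $1$ invariants have rank one modulo constants \cite{KL}. The {\it Kirk--Livingston conjecture} (\cite[p.~1333]{KL}, see \cite[\S1.2]{M2}) asserts that two-component links with $\lk=0$ have infinitely many linearly independent $\Z$-valued invariants of colored type $2$. This fails, and so does its analogue for any type and any number of components.

\begin{mainthm}\label{B}
(a) Colored type $n$ invariants of $m$-component links or string links are invariant under $C_{m(n+1)}$-equivalence.

(b) The $\Z$-valued colored type $n$ invariants defined on a given link homotopy class form a finitely generated group.
\end{mainthm}

String links that are not separated by finite type invariants (with values in any abelian group) are $C_k$-equivalent for all $k$. This is Massuyeau's theorem \cite{Ma}, in the form proved in \cite{M2}. Thus we get

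\begin{corollary}
String links that are not separated by finite type invariants are $1$-quasi-isotopic, and are not separated by colored finite type invariants.
\end{corollary}

\subsection{Whitehead links}
Let $W_n$ be obtained from the Hopf link by applying untwisted Whitehead doubling $n$ times to one component, with any signs of the clasps. It is $(n-1)$-quasi-isotopic to the unlink. Melikhov and Repov\v s conjectured that this cannot be improved (\cite{MR2}, see \cite[\S3]{M2}).

\begin{mainthm}\label{C}
$W_n$ is not $n$-quasi-isotopic to the unlink. Moreover, the links $W_1,W_2,\dots$ are pairwise not topologically isotopic.
\end{mainthm}

For $n\ge2$ the Conway potential function vanishes on $W_n$. The invariant that we use comes from the Jones polynomial instead.

\subsection{The method and its limits}
To prove Theorem \ref{A} we label the leaves of a clasper by elements of the group of the other components. A clasper with two equal labels can be removed. By moving the {\it other} components we confine all labels to a finite set, and then the pigeonhole principle applies. The rewriting of labels has to be exact: the error terms of higher degree which are customary in clasper calculus would never be exhausted.

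Several ideas here come from elsewhere. Baer's theorem was brought into the subject in \cite{MR1}. Counting the leaves on one component is the idea of Fleming and Yasuhara \cite{FY}, and it is also the key to Theorem \ref{B}, whose proof is short. Pigeonhole arguments with group labels were used for gropes by Freedman--Teichner \cite{FT} and Krushkal--Quinn \cite{KQ}, and Engel relations were used geometrically by Freedman--Krushkal \cite{FK}.

\begin{remark}
The questions behind this subject are Rolfsen's \cite{Ro}: are topologically isotopic PL links in $S^3$ PL isotopic, and is the Bing sling isotopic to a PL knot? They are not answered here. We also do not decide whether Theorem \ref{A} holds for $n$-quasi-isotopy with $n\ge2$, nor the companion conjecture of \cite{MR2} on $W_n$ and {\it strong} $1$-quasi-isotopy.
\end{remark}

\section{Claspers}\label{claspers}

In \S\S\ref{claspers}--\ref{reduction} the word ``link'' covers string links as well.

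By a {\it tree} for a link $L$ we mean a strict tree clasper in the sense of Habiro \cite{Hab}. Thus its leaves are disks, and it meets $L$ only in interior points of the leaves, transversely. A tree is {\it simple} if every leaf meets $L$ once. The result of surgery on $T$ is denoted $L_T$. A {\it $C_k$-move} is surgery on a simple tree with $k+1$ leaves. It is a {\it self $C_k$-move} if all the leaves meet the same component.

A regular neighborhood $N(T)$ of a tree is a ball. The components of $L\cap N(T)$ will be called {\it strands}. A surgery inside $N(T)$ replaces them by arcs in $N(T)$ with the same endpoints, and we regard these as the same strands.

We will use the following standard facts; see \cite[Proposition 2.7 and \S3]{Hab}. In (C3) and (C4) we also allow {\it annular} leaves, which come without a spanning disk.

\begin{enumerate}
\item[(C1)] {\it Brunnian property.} Let $T$ be simple and let $f_0$ be a leaf. The surgery can be performed so that only the strand through $f_0$ changes, with the new arc running along the edges and the boundaries of the other leaves. Pulling the strand out of another leaf amounts to a set of crossing changes between that strand and the new arc. Doing so for any nonempty set of leaves turns $L_T$ into $L$.

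\item[(C2)] {\it Splitting of leaves.} Surgery on a tree $T$ is a sequence of surgeries on simple trees in $N(T)$ with the same number of leaves. The $i$th leaf of each of them meets a strand that passes through the $i$th leaf of $T$. If only one leaf $f$ meets $L$ more than once, these simple trees correspond bijectively to the points of $f\cap L$. The first of them can then be taken to be $T$ itself, with $f$ shrunk onto any prescribed point of $f\cap L$. (This is the zip construction, as used in the proof of \cite[Theorem 3.17]{Hab}.)

\item[(C3)] {\it Doubling.} Let a disk leaf $f$ and a leaf $g$ be adjacent to the same node. Without changing the result of surgery, $f$, $g$ and the node can be replaced by one disk leaf, the {\it double of $f$ along $g$}. It consists of $f$ and a parallel copy of $f$, joined by a band which runs once along the boundary of $g$. The remaining edge is attached to $f$. The direction of the band and the twisting of this edge can be prescribed by inserting half-twists in the original edges. (This is Habiro's move 10.)

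\item[(C4)] {\it Cutting.} An edge can be cut into two edges, ending in annular leaves which form a small Hopf link. A tree clasper with a leaf that bounds a disk disjoint from the link and from the rest of the clasper has no effect.
\end{enumerate}

If the boundaries of $f$ and $g$ in (C3) represent elements $a$ and $b$ of a fundamental group, then for a suitable direction of the band the boundary of the double represents $[a,b]=aba^{-1}b^{-1}$.

Two further results will be needed.

\begin{theorem}[Fleming--Yasuhara {\cite[Proposition 3.1]{FY}}]\label{fy}
If a simple tree $T$ has at least $k+1$ leaves on one component of $L$, then $L_T$ is self $C_k$-equivalent to $L$.
\end{theorem}

\begin{theorem}[Habiro {\cite[Theorem 5.4]{Hab}}]\label{habiro}
String links of $m$ components up to $C_k$-equivalence form a finitely generated nilpotent group under stacking.
\end{theorem}

\section{Labels}\label{labels}

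Let $K$ be a circle or a proper arc in a connected $3$-manifold $Y$, and let $T$ be a tree for $K$ in $Y$. If $K$ is a circle, choose a point $*\in K$ outside $N(T)$ and let $K^\circ=K\but\{*\}$. Otherwise let $K^\circ=K$. Choose lifts $\tilde K$ of $K^\circ$ and $\tilde N$ of $N(T)$ in the universal cover of $Y$. The lift in $\tilde N$ of any strand lies in $g\tilde K$ for a unique $g\in\pi_1(Y)$. We call $g$ the {\it label} of the strand.

A surgery inside $N(T)$ changes $K$ by a homotopy supported in a ball, and so does not change the labels. If $T$ is simple, we also speak of the labels of its leaves.

\begin{lemma}\label{equal}
If two leaves of a simple tree $T$ have the same label, then $K_T$ is related to $K$ by self-crossing changes, each with a lobe null-homotopic in $Y$.
\end{lemma}

\begin{proof}
By (C1), crossing changes in $N(T)$ between the two corresponding strands suffice. For each of them the lobe contained in $K^\circ$ lifts to a closed loop, because the labels agree.
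\end{proof}

We write $L\sim L'$ if the links $L$ and $L'$ are $1$-quasi-isotopic.

By attaching a {\it hair} to an edge we mean inserting a node in it and joining this node by a new edge to a new leaf. Hairs at consecutive nodes are {\it parallel} if they are slices $D\x\{t\}$ of an embedded product $D\x I$ with the following properties. Here $D$ is a disk leaf with its edge; the product meets the link in a set of the form $F\x I$ with $F$ finite; and it meets the rest of the tree only along the path joining the nodes. The twisting of the edges is ignored in this definition.

\begin{lemma}\label{hairs}
Let $T$ be a tree for a link $L$, and let $S$ be a connected part of $T$ cut off by one or two edges $e_i$. Suppose that
\begin{enumerate}
\item the leaves of $S$ meet $L$ only in one component $K_j$;
\item the node of $S$ at the end of each $e_i$ is adjacent to a leaf $f_i$ of $S$, and these leaves are distinct;
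\item the remaining leaves of $S$ include those of $s+1$ parallel hairs, each meeting $K_j$ in at most $s$ points.
\end{enumerate}
Then $L_T\sim L$.
\end{lemma}

No assumption is made about the rest of $T$.

\begin{proof}
Cut each $e_i$ as in (C4). Let $\ell_i$ be the new leaf on the side of $S$, let $T_i$ be the piece on the other side, and let $\Lambda$ be the framed link that describes surgery on the $T_i$. Replace $f_i$ and $\ell_i$ by the double of $f_i$ along $\ell_i$. This turns $S$ into a tree $S'$ which is disjoint from $\Lambda$ and meets $L$ only in $K_j$.

Let $Y$ be the complement of $\Lambda\cup(L\but K_j)$. We use labels in $\pi_1(Y)$, with $*$ chosen outside the product $D\x I$ of the parallel hairs. This product lies in $Y$. Hence strands passing through the same point of $D$ in two different hairs have the same label. So the strands through the $s+1$ hairs have at most $s$ labels between them.

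By (C2), surgery on $S'$ is a sequence of surgeries on simple trees, each of which has a leaf corresponding to each of the $s+1$ hairs. Two of these leaves have the same label. By Lemma \ref{equal}, $L_{S'}$ is related to $L$ by self-crossing changes of $K_j$ with lobes null-homotopic in $Y$.

Now perform surgery on $\Lambda$. In the absence of $S'$, the new leaf of each $T_i$ bounds a disk disjoint from $L$ and from the rest of $\bigcup T_i$. So by (C4) this surgery returns the original ambient manifold and the link $L$. It turns $L_{S'}$ into $L_T$. The crossing changes and the null-homotopies of their lobes lie in $Y$, so they survive.
\end{proof}

From now on we fix a link $L'=(K_2,\dots,K_m)$, let $Y$ be its complement and let $\pi=\pi_1(Y)$. Let $N_j\subset\pi$ be the normal closure of a meridian of $K_j$.

Call a vector $(g_0,\dots,g_k)\in\pi^{k+1}$, $k\ge1$, {\it negligible} if the following holds. For every $K\subset Y$ such that $L=(K,L')$ is a link, and every simple tree $T$ for $K$ in $Y$ whose leaves have labels $g_0,\dots,g_k$ for some choice of $*$ and of the lifts, we have $L_T\sim L$. By Lemma \ref{equal}, a vector with two equal entries is negligible.

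We write $[a,b,c,d]$ for $[[[a,b],c],d]$.

\begin{lemma}\label{rules}
Let us fix a vector $\mathbf g=(g_0,\dots,g_k)$ and an index $i$. For $x\in\pi$ let $\mathbf g(x)$ be obtained from $\mathbf g$ by replacing $g_i$ with $xg_i$.

(a) Let $x$ be a product of at most $s$ conjugates of a meridian of $K_j$ or of its inverse, and let $r=s+3$. If $\mathbf g(x),\mathbf g(x^2),\dots,\mathbf g(x^r)$ are negligible, then so is $\mathbf g$.

(b) Let $x=[h,y,y,h']^{\pm1}$, where $y$ is conjugate to a meridian of $K_j$ and $h,h'\in N_j$. If $\mathbf g(x)$ is negligible, then so is $\mathbf g$.
\end{lemma}

\begin{proof}
Let $T$ be a simple tree for $K$ with labels $\mathbf g$. Let $p$ be its $i$th leaf and $e$ the edge of $p$. Using the chosen lift of $N(T)$, we identify loops based on $e$ with elements of $\pi$.

A product of $s$ conjugates of a meridian of $K_j$ or of its inverse is represented by the boundary of a hair which meets $L$ only in $s$ points of $K_j$. Indeed, join $s$ small meridian disks of $K_j$ by thin bands along suitable arcs. By general position the arcs may be assumed to miss $L$, the tree, any previously constructed hairs, and each other.

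\smallskip
(a) Attach to $e$ a row of $r$ parallel hairs representing $x$, and call the resulting tree $T^+$. Lemma \ref{hairs} applies to the part formed by these hairs, with $f_1$ and $f_2$ the first and the last hair, since $r-2=s+1$. Hence $L_{T^+}\sim L$.

On the other hand, let us apply (C3) $r$ times. We first double $p$ along the nearest hair, then double the result along the next hair, and so on. We choose the half-twists in $T^+$ so that every band runs in the direction of $x$, and so that the first copy of $p$ is finally attached to $T$ exactly as $p$ was. The result is a tree $T^*$ with $L_{T^*}=L_{T^+}$. It lies in $Y$, and it differs from $T$ only in that the leaf $p$ has been enlarged.

Each doubling keeps the existing intersection points of the leaf with $K$ and adds a copy of each of them, with the label multiplied on the left by $x$. So the enlarged leaf meets $K$ in the original point of $p$, with label $g_i$, and in $2^r-1$ further points, with labels $x^ag_i$ where $1\le a\le r$.

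Now apply (C2) to $T^*$, taking the original point first. The first simple tree is then $T$. Therefore $L_{T^*}$ is obtained from $L_T$ by surgeries on simple trees in $Y$ with labels $\mathbf g(x^a)$, $1\le a\le r$. These vectors are negligible, whence
\[L_T\sim L_{T^*}=L_{T^+}\sim L.\]

(b) This time we obtain $T^+$ by attaching a branch to $e$. The branch is a path of edges which carries, in this order, a hair representing $h'$ and two parallel hairs representing $y$, and which ends in a leaf representing $h$. All four leaves meet $L$ only in $K_j$, and each of the two parallel ones meets it once. Lemma \ref{hairs} applies to the branch, with $s=1$ and with $f_1$ the leaf representing $h'$. Hence $L_{T^+}\sim L$.

Three applications of (C3) turn the branch into a single hair representing $[h,y,y,h']$. A fourth one replaces $p$ with its double along this hair, in the direction of $x$. The enlarged leaf meets $K$ in two points, with labels $g_i$ and $xg_i$. We conclude as in (a).
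\end{proof}

\begin{remark}
No clasper is cancelled against another one in this proof. The given tree $T$ simply occurs as the first term in the decomposition of a tree that is known to be removable. This is why there are no error terms.
\end{remark}

\section{Reduction of labels}\label{reduction}

Let $Q\subset\pi$ be the subgroup generated by the elements $[h,y,y,h']$ of Lemma \ref{rules}(b), for all $j$. This set of generators is invariant under conjugation, so $Q$ is normal. By Lemma \ref{rules}(b), whether a vector is negligible depends only on the images of its entries in $\pi/Q$.

\begin{lemma}\label{nilpotent}
$\pi/Q$ is generated by the images of meridians $y_2,\dots,y_m$ of $K_2,\dots,K_m$. It is nilpotent of class at most $c$, where $c\ge1$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $y$ be the image in $\pi/Q$ of a conjugate of a meridian of $K_j$. Let $N$ be the image of $N_j$, and let $Z$ be the center of $N$. For each $h\in N$ we have $[[h,y],y]\in Z$. This means that $y$ commutes with $hyh^{-1}$ modulo $Z$. So the normal closure $E$ of $y$ in $N$ has abelian image in $N/Z$, and
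\[\langle y\rangle\ \triangleleft\ \langle y\rangle Z\ \triangleleft\ EZ\ \triangleleft\ N\ \triangleleft\ \pi/Q.\]
By the Wirtinger presentation, $\pi/Q$ is therefore generated by finitely many subnormal cyclic subgroups. Such a group is nilpotent by Baer's theorem \cite{Ba} (see also \cite[\S12.2]{Rob}). A set that generates the abelianization of a nilpotent group generates the group itself, so $y_2,\dots,y_m$ generate $\pi/Q$.

Let $U$ be the quotient of the free group on $y_2,\dots,y_m$ by all relators $[h,y,y,h']$, where $y$ is conjugate to some $y_j$, and $h$ and $h'$ lie in the normal closure of this $y_j$. The same argument shows that $U$ is nilpotent. It depends only on $m$, and it maps onto $\pi/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $m=1$ every crossing change is a $1$-quasi-isotopy, so let $m\ge2$. Let $x_1,\dots,x_q\in\pi$ be all the left-normed commutators in $y_2,\dots,y_m$ of weights $1,\dots,c$, listed in order of nondecreasing weight. The number $q$ depends only on $m$. By Lemma \ref{nilpotent}, every element of $\pi$ is congruent modulo $Q$ to a product
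\[x_1^{e_1}\cdots x_q^{e_q},\qquad e_t\in\Z.\tag{$*$}\]
Since $[a,b]=a\cdot ba^{-1}b^{-1}$, each $x_t$ is a product of at most $s:=2^{c-1}$ conjugates of $y_j^{\pm1}$, where $y_j$ is its first entry. Let $r=s+3$ and $k=r^q$.

We claim that every vector $(g_0,\dots,g_k)$ is negligible. We may assume that each $g_i$ is given in the form $(*)$. Let us argue by induction on the sum of the distances from all the $(k+1)q$ exponents to the interval $[0,r-1]$.

If this sum is zero, then each of the $k+1$ entries is one of at most $r^q=k$ elements. So two entries coincide, and the vector is negligible.

Otherwise some exponent $e_t$ of some $g_i$ lies outside $[0,r-1]$. Let $\eps=1$ if $e_t<0$, and $\eps=-1$ if $e_t\ge r$. Let $x=ux_t^\eps u^{-1}$, where $u=x_1^{e_1}\cdots x_{t-1}^{e_{t-1}}$ is the initial part of $g_i$. Then $x^ag_i$ is of the form $(*)$, with $e_t+\eps a$ in place of $e_t$ and with the other exponents unchanged. For $1\le a\le r$ the new exponent is strictly closer to $[0,r-1]$ than $e_t$. So $\mathbf g(x),\dots,\mathbf g(x^r)$ are negligible by the induction hypothesis, and $\mathbf g$ is negligible by Lemma \ref{rules}(a).

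Thus a self $C_k$-move on the first component of an $m$-component link does not change its $1$-quasi-isotopy class. The number $k$ does not depend on $L'$, and the same argument applies to every component. For $m=2$ the group $U$ is cyclic, so $c=q=s=1$ and $k=r=4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
A simple tree with $mk+1$ leaves has at least $k+1$ of them on one component. So (a) follows from Theorems \ref{fy} and \ref{A}.

Stacking of string links respects $1$-quasi-isotopy. By (a), the resulting monoid of classes is a quotient of the group of $C_{mk}$-equivalence classes. So (b) follows from Theorem \ref{habiro}.

To get (c), represent the link as the closure of a string link, and stack the latter with its inverse provided by (b).
\end{proof}

\section{The Kirk--Livingston conjecture}

\begin{proof}[Proof of Theorem \ref{B}. (a)]
Let $M=m(n+1)$, and let $T$ be a simple tree with $M+1$ leaves. Then some $n+2$ leaves $f_0,\dots,f_{n+1}$ meet the same component. By (C1) we get disjoint sets $X_1,\dots,X_{n+1}$ of self-crossing changes of $L_T$, where $X_i$ pulls the strand out of $f_i$.

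For $P\subset\{1,\dots,n+1\}$ let $L^P$ be the result of performing the $X_i$ with $i\in P$. Then $L^\varnothing=L_T$, and $L^P=L$ for all other $P$. Hence
\[L_T-L=\sum_P(-1)^{|P|}L^P.\]
Let us perform the crossing changes in each $X_i$ one at a time. This expresses the right hand side as a signed sum of singular links with $n+1$ self-intersections, one from each $X_i$. A colored type $n$ invariant vanishes on this sum.
\end{proof}

\begin{proof}[(b)]
Let $\H$ be the given link homotopy class. The proof of (a) shows that $C_M$-moves are link homotopies, and it applies to invariants defined only on $\H$.

Let $G$ be the group of $m$-component string links up to $C_M$-equivalence. Let $H\subset G$ be the kernel of the homomorphism to string links up to link homotopy. By Theorem \ref{habiro}, $G$ is finitely generated and nilpotent. Therefore its subgroup $H$ is finitely generated.

Fix a string link $\sigma$ whose closure lies in $\H$. Every link in $\H$ is the closure of a string link that is link homotopic to $\sigma$. Indeed, the ball containing the closing arcs is a regular neighborhood of a star-shaped graph ending on the components, so the arc which guides a crossing change can be moved out of this ball. Thus every link in $\H$ is $C_M$-equivalent to the closure of $\sigma g$ for some $g\in H$.

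Given a colored type $n$ invariant $v\colon\H\to\Z$, define a linear map $\hat v\colon\Z[H]\to\Z$ by letting $\hat v(g)$ be the value of $v$ on the closure of $\sigma g$. By (a) this is well defined, and by the previous paragraph it determines $v$.

Let $I\subset\Z[H]$ be the augmentation ideal. Its power $I^{n+1}$ is additively generated by the products $(g_1-1)\cdots(g_{n+1}-1)$ with $g_i\in H$. Each $g_i-1$ is represented by a signed sum of singular string links with one self-intersection. Hence $\hat v$ vanishes on $I^{n+1}$. Each $I^j/I^{j+1}$ is a quotient of $(H/[H,H])^{\otimes j}$, so $\Z[H]/I^{n+1}$ is a finitely generated abelian group. The invariants $v$ form a subgroup of its dual.
\end{proof}

Two-component links with $\lk=0$ form a single link homotopy class. So the case $m=n=2$ disproves the Kirk--Livingston conjecture.

\section{Whitehead links}

Let $\langle\,\cdot\,\rangle$ be the Kauffman bracket, normalized so that the empty link has value $1$ and a trivial circle has value $\delta=-A^2-A^{-2}$. Let $J(L)=(-A^3)^{-w}\langle D\rangle$, where $D$ is a diagram of $L$ and $w$ is the sum of the signs of the {\it self}-crossings of its components. We substitute $A=-e^h$ and regard $J(L)$ as an element of $\Q[[h]]$. For a knot it has constant term $-2$, and so is invertible. For a two-component link $L=(K_1,K_2)$ let
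\[v(L)=\frac{J(L)}{J(K_1)J(K_2)}-1=\sum_{i}v_i(L)h^i.\]
Insertion of a local knot multiplies the numerator and the denominator by the same factor, so it does not change $v$. Clearly $v$ vanishes on the unlink.

\begin{lemma}\label{type}
$v_{n+2}$ is of colored type $n$.
\end{lemma}

\begin{proof}
Each double point contributes to $J$ a combination of the two smoothings whose coefficients vanish at $h=0$. So $J$ is divisible by $h^k$ on singular links with $k$ double points, and its coefficient at $h^k$ on them depends only on the chord diagram.

Consider a chord diagram with $k$ self-chords and just one chord joining the two components. We can realize it by taking a split union of two singular knots, joining them by a clasp, and making one crossing of the clasp singular. On this singular link $J$ equals its value on the split union multiplied by
\[\pm\left(\frac{A^4+A^{-4}}{A^2+A^{-2}}-1\right),\]
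which is divisible by $h^2$. Hence $J$ is divisible by $h^{k+2}$ on this singular link, and therefore on every singular link with the same chord diagram.

Let $u(L)=J(L)-J(K_1)J(K_2)$. It vanishes on split singular links. Every singular link with $k$ double points, all of them self-intersections, can be split by crossing changes between the two components. By the above, each of these crossing changes alters $u$ by a multiple of $h^{k+2}$. So $u$ is divisible by $h^{k+2}$ on all such singular links.

By the Leibniz rule, $J(K_1)J(K_2)$ is divisible by $h^k$ on them, for each $k$. The same then holds for its inverse, by induction on $k$. Applying the Leibniz rule once more, we see that $v=u/\big(J(K_1)J(K_2)\big)$ is divisible by $h^{k+2}$. It remains to take $k=n+1$.
\end{proof}

\begin{lemma}\label{value}
$v(W_n)\equiv\pm6\cdot16^n\,h^{n+2}\pmod{h^{n+3}}$.
\end{lemma}

\begin{proof}
The Kauffman bracket skein module of the solid torus is $\Q[[h]][z]$, where $z^k$ stands for $k$ parallel copies of the core. Modulo $h$, the class of a link is the product of the functions $-\tr\rho(\gamma)$ over its components $\gamma$. Here $\rho$ sends the core to a variable matrix $g\in SL_2$, and $z=-\tr g$ (see \cite{Bu}).

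Let $\omega$ be the endomorphism of the skein module induced by an untwisted, zero-framed Whitehead embedding of the solid torus in itself. We claim that for $p\in\Q[z]$
\[\omega(p)\equiv\text{const}\pm4h\,p'(-2)\,z^2\pmod{h^2},\tag{$**$}\]
where the constant lies in $\Q[[h]]$ and the sign depends only on the sign of the clasp.

It suffices to consider $p=z^k$. One crossing of the clasp gives rise to $k^2$ crossings of the $k$ parallel copies of the Whitehead curve. Changing all of them yields a link contained in a ball, whose class is a constant. Each change contributes $\pm(A-A^{-1})\equiv\mp2h$ times the difference of the two smoothings, and we need this difference only modulo $h$.

At a crossing of two distinct copies, all components of both smoothings are null-homotopic, so the difference vanishes. At a self-crossing of one copy, the oriented smoothing produces two curves of classes $g$ and $g^{-1}$, and the other smoothing produces one curve of class $g^{\pm2}$. Since $-\tr g^2=2-z^2$, the difference is $(-2)^{k-1}(2z^2-2)$. There are $k$ such self-crossings, all of the same sign. This proves $(**)$.

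Now let the solid torus be a standard neighborhood of the first component of the Hopf link. Its inclusion in $S^3$ induces the functional $\eps(p)=p(\delta)$. Adding the second component and dividing by $\delta$, we get the functional $\phi(p)=p(-A^4-A^{-4})$. The Whitehead curve is a zero-framed unknot in $S^3$, so $\eps\omega=\eps$.

Let $\omega_1,\omega_2,\dots$ correspond to the successive doublings, and let $\psi_n=(\phi-\eps)\,\omega_1\cdots\omega_n$. Then $\psi_n(1)=0$. Both components of $W_n$ are unknotted, so
\[v(W_n)=\psi_n(z)/\delta.\]
We have $A^4+A^{-4}-A^2-A^{-2}\equiv12h^2\pmod{h^3}$. Thus for $n=0$ the congruence
\[\psi_n(p)\equiv\kappa_n\,p'(-2)\,h^{n+2}\pmod{h^{n+3}}\qquad\text{for all }p\in\Q[z]\]
holds with $\kappa_0=-12$. If it holds for $n$, then by $(**)$
\[\psi_{n+1}(p)\equiv\pm4h\,p'(-2)\,\psi_n(z^2)\equiv\mp16\kappa_n\,p'(-2)\,h^{n+3}\pmod{h^{n+4}}.\]
So it holds for all $n$, with $\kappa_n=\pm12\cdot16^n$. Finally, $\delta\equiv-2\pmod h$.
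\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{type} and Theorem \ref{melikhov}, $v_{n+2}$ is invariant under $n$-quasi-isotopy. By Lemma \ref{value} it is nonzero on $W_n$, whereas it vanishes on the unlink and on every $W_l$ with $l>n$. So $W_n$ is not $n$-quasi-isotopic to any of these links, and consequently not topologically isotopic to any of them.
\end{proof}

\end{document}
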